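\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Divergence of the unimodular normal form]
{Divergence of the unimodular normal form of real surfaces with vanishing Bishop invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A real analytic surface in $\C^2$ with vanishing Bishop invariant has a unique formal normal form under the transformations preserving $dz\wedge dw$. We show that this normal form diverges in general, which answers a question of Gong and Stolovitch. It is always a Gevrey series, and its Gevrey radius is either infinite or the modulus of a zero of an explicit Toeplitz determinant. The smallest value is taken on an open dense set of flat surfaces, and the larger values are confined to analytic submanifolds whose codimensions we compute. We also give quartic examples, and a different normalization which always converges.
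\end{abstract}
\maketitle

\section{Introduction}

This paper concerns germs at the origin of real analytic surfaces
\begin{equation}\label{M}
M\subset\C^2\colon\quad w=z\bar z+O(|z|^3).
\end{equation}
The origin is an elliptic complex tangent of $M$, and its Bishop invariant~\cite{B} is zero. A formal or convergent transformation of $(\C^2,0)$ is called {\it unimodular} if it preserves $dz\wedge dw$. X.~Gong~\cite{G} proved that there is a unique formal unimodular transformation which takes $M$ into the form
\begin{equation}\label{nf}
w=P(z,\bar z)=z\bar z+\sum_{j+k\geq3,\ |j-k|\geq2}a_{jk}z^j\bar z^k,\qquad a_{kj}=\overline{a_{jk}}.
\end{equation}
We call $P$ the {\it normal form} of $M$. Gong also proved that the transformation converges when all $a_{jk}$ vanish; see \cite[Section 4]{GS}. Whether $P$ converges in general is the second question in Problem 11.1 of the recent survey~\cite{GS} by Gong and L.~Stolovitch. We shall answer it in the negative.

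Much is known about elliptic complex tangents under the group of all biholomorphisms. For a non-zero Bishop invariant, J.~Moser and S.~Webster~\cite{MW} found a convergent normal form. For the surfaces \eqref{M}, Moser~\cite{Mo} showed that formal equivalence to the quadric $w=z\bar z$ implies holomorphic equivalence, and X.~Huang and S.~Krantz~\cite{HK} showed that $M$ can always be mapped into a real hyperplane. Huang and W.~Yin~\cite{HY} classified the surfaces which are not equivalent to the quadric, and proved that formal equivalences between them converge.

The theorem of Huang and Krantz leads quickly to an analytic classification under the unimodular group. We say that a convergent or formal surface $w=p(z,\bar z)=z\bar z+O(|z|^3)$ is {\it flat} if $p$ is real.

\begin{prop}\label{balanced}
Let $M$ be given by \eqref{M}. There is a unique convergent unimodular transformation taking $M$ into a flat surface $w=p(z,\bar z)$ such that, for all small $w>0$, the plane region $\{p<w\}$ near $0$ has area $\pi w$ and centroid $0$.
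\end{prop}

\begin{cor}\label{formal}
Every formal unimodular equivalence between two real analytic surfaces \eqref{M} converges. In particular, the normal form of $M$ converges if and only if its normalizing transformation does.
\end{cor}

For surfaces which are not biholomorphic to the quadric, the corollary also follows from~\cite{HY}.

Our main results describe the growth of the coefficients $a_{jk}$. Suppose that they do not all vanish. With $z=re^{i\varphi}$, write
\begin{equation}\label{mh}
P=r^2+r^{m+2}h(\varphi)+O(r^{m+3}),\qquad m\geq1,\quad h\not\equiv0.
\end{equation}
Thus $r^{m+2}h$ can be any non-zero real homogeneous polynomial of degree $m+2$ without monomials $z^j\bar z^k$, $|j-k|\leq1$. We define the {\it Gevrey radius} of $P$ by
$$
\frac1{R(P)}=\limsup_{n\to\infty}\Big(\frac{\max_{j+k=n}|a_{jk}|}{(n!)^{1/m}}\Big)^{1/n}.
$$
If $R(P)<\infty$, then $P$ diverges. Let $\av{\cdot}$ be the mean value in $\varphi$, and put
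\begin{equation}\label{Delta}
\Delta(\sigma)=\det\Big(\av{e^{\sigma^mh(\varphi)/2}e^{i(k-j)\varphi}}\Big)_{-1\leq j,k\leq1}.
\end{equation}
This is an even entire function with $\Delta(0)=1$, and we shall see that it has infinitely many zeros. Let $\tau_1<\tau_2<\cdots$ be their distinct moduli, and let $2\chi_k$ be the number of zeros in $|\sigma|\leq\tau_k$, counted with multiplicity.

For $\delta>0$, let $\cQ=\cQ_\delta$ be the Banach space of real series $q=\sum_{j+k\geq m+3}q_{jk}z^j\bar z^k$ with finite norm $\|q\|=\sum|q_{jk}|\delta^{j+k}$. Denote by $P_q$ the normal form of
\begin{equation}\label{Mq}
M_q\colon\quad w=p(z,\bar z)=r^2+r^{m+2}h(\varphi)+q(z,\bar z),\qquad q\in\cQ.
\end{equation}
Every real analytic surface with the invariants \eqref{mh} is unimodularly equivalent to some $M_q$, for a suitable $\delta$.

\begin{thm}\label{main}
Let $m$ and $h$ be as in \eqref{mh}.
\begin{itemize}
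\item[(a)] For every real analytic surface \eqref{M} with these invariants, $R(P)$ is one of the numbers $\tau_1,\tau_2,\ldots,\infty$.
\item[(b)] For every $\delta>0$ and $k\geq1$, the set
$$Z_k=\{q\in\cQ_\delta;\ R(P_q)>\tau_k\}$$
is a closed real analytic submanifold of $\cQ_\delta$. It contains $0$ and has codimension $\chi_k$.
\end{itemize}
Consequently, $P_q$ diverges, with $R(P_q)=\tau_1$, for all $q$ in an open dense subset of $\cQ_\delta$. The $q$ for which $P_q$ converges lie in submanifolds of arbitrarily large codimension.
\end{thm}

Divergence already occurs for polynomials of degree four.

\begin{thm}\label{example}
For every real $\epsilon$ outside a closed discrete subset of $\R$, and hence for all small $\epsilon\neq0$, the normal form of
\begin{equation}\label{quartic}
w=z\bar z+z^3+\bar z^3+\epsilon z^2\bar z^2
\end{equation}
diverges. More precisely,
$$\limsup_{n\to\infty}\Big(\frac1{n!}\max_{j+k=n}|a_{jk}|\Big)^{1/n}=\frac1{j_{0,1}},$$
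where $j_{0,1}=2.4048\ldots$ is the first positive zero of the Bessel function $J_0$.
\end{thm}

We do not decide whether $R(P)=\infty$ forces $P$ to converge. Nor do we treat the first question in Problem 11.1 of \cite{GS}, which concerns the Huang--Yin normal form.

Divergent normal forms are known in other problems; see for instance M.~Kol\'a\v r~\cite{Ko} for hypersurfaces of finite type, R.~Krikorian~\cite{Kr} for Birkhoff normal forms, and \cite{GS} for CR singularities in higher dimensions. The idea of detecting divergence by differentiating in a parameter, used in section 5, comes from Yu.~Ilyashenko~\cite{I} and R.~P\'erez-Marco~\cite{PM}. Their potential-theoretic argument is replaced here by an index computation in Gevrey spaces. Its model is the work of J.-P.~Ramis~\cite{R} on linear differential equations, together with the Poincar\'e--Perron theory of linear recurrences.

Section 2 deals with flat surfaces and contains the proofs of Proposition~\ref{balanced} and Corollary~\ref{formal}. In section 3 a residue formula turns the normalization into an explicit recursion. In section 4 we show that this recursion is a compact perturbation of a Toeplitz equation, and we prove Theorem~\ref{main}. Theorem~\ref{example} is proved in section 5.

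\section{Invariants of flat surfaces}

We first reduce the problem to flat surfaces and determine the unimodular transformations between them. We then attach two functions of one variable to a flat surface. They will recover a transformation from its source and its image.

\subsection{A theorem of Huang and Krantz}
We use the following result.

\begin{thm}[Huang--Krantz \cite{HK}]\label{HK}
A real analytic surface \eqref{M} is mapped into $\{\operatorname{Im}w=0\}$ by some biholomorphic germ of $(\C^2,0)$.
\end{thm}

\begin{lemma}\label{flat}
A real analytic surface \eqref{M} is taken into a flat surface by a convergent unimodular transformation. A formal unimodular transformation takes a flat surface into a flat surface if and only if it has the form
\begin{equation}\label{Ga}
(z,w)\to\Big(\frac{z-a(w)}{G'(w)},\,G(w)\Big),
\end{equation}
where $a(0)=0$ and $G(w)=w+O(w^2)$ has real coefficients.
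\end{lemma}

\begin{proof}
Give $z$ and $w$ the weights $1$ and $2$. Comparing monomials, one sees that a weighted homogeneous polynomial in $z,w$ which is real on $w=z\bar z$ is a real multiple of a power of $w$.

By Theorem~\ref{HK} there is a holomorphic function $f$, real on $M$, with $f(0)=0$ and $df(0)\neq0$. Its part of lowest weight is real on the quadric. After multiplication by a real constant, $f-w$ therefore has weight at least $3$. In the coordinates $(z,f)$ write $dz\wedge dw=J(z,f)\,dz\wedge df$, and put $F=\int_0^zJ(\xi,f)\,d\xi$. Since $J(0)=1$, the unimodular transformation $(F,f)$ takes $M$ into a flat surface.

Now let $(F,G)$ be a formal unimodular transformation between flat surfaces, with $G=\sum G_{jk}z^jw^k$. The series $G-\sum(\operatorname{Re}G_{0k})w^k$ is real on the first surface. If it were not zero, its part of lowest weight would be a non-zero real multiple of a power of $w$, which is impossible. So $G$ is a real series in $w$. The equation $F_zG'=1$ gives \eqref{Ga}, and the quadratic terms of the two surfaces give $G'(0)^3=1$. The converse is clear.
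\end{proof}

The normal form is flat, so the normalizing transformation of a flat surface has the form \eqref{Ga}. Truncating $G$ and $a$ at a high order shows that a surface with the invariants \eqref{mh} is unimodularly equivalent to one of the surfaces \eqref{Mq}.

\subsection{Area and centroid}
Let $w=p(z,\bar z)$ be flat. We parametrize it by
\begin{equation}\label{param}
z=te^{b(t,\varphi)+i\varphi},\qquad w=t^2,
\end{equation}
where $b=b_p$ is the real solution of $p(te^{b+i\varphi},te^{b-i\varphi})=t^2$ with $b(0,\varphi)=0$. By uniqueness, $b(-t,\varphi+\pi)=b(t,\varphi)$. Put
\begin{equation}\label{Gc}
\Gamma_p(t)=\Big(3\int_0^t\xi^2\av{e^{2b(\xi,\cdot)}}^{1/2}d\xi\Big)^{1/3},\qquad
c_p(t)=\frac{2t\av{e^{3b+i\varphi}}}{3\av{e^{2b}}}.
\end{equation}
Then $\Gamma_p=t+O(t^3)$ is odd and real, and $c_p=O(t^2)$ is even. Both converge when $p$ does. In that case $\{p<t^2\}$ has area $\pi t^2\av{e^{2b}}$ and centroid $c_p(t)$, and
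$$\Gamma_p(t)^3=\frac32\int_0^{t^2}\big(\pi^{-1}\operatorname{Area}\{p<w\}\big)^{1/2}dw.$$

Suppose that \eqref{Ga} takes $w=p$ into $w=\tilde p$. It divides the area of a level region by $G'(w)^2$ and multiplies $dw$ by $G'(w)$. Hence
\begin{equation}\label{rule}
\Gamma_{\tilde p}(s)=\Gamma_p(t),\qquad c_{\tilde p}(s)=\frac{c_p(t)-a(t^2)}{G'(t^2)},\qquad s=\sqrt{G(t^2)}.
\end{equation}
Each Taylor coefficient in these identities involves only finite jets of $p$, $G$ and $a$. So they hold for formal series as well.

\begin{proof}[Proof of Proposition~\ref{balanced} and Corollary~\ref{formal}]
By Lemma~\ref{flat} we may assume that $M$ is flat. The conditions required of the image are $\Gamma_{\tilde p}(s)=s$ and $c_{\tilde p}=0$. By \eqref{rule} they are equivalent to
$$G(t^2)=\Gamma_p(t)^2,\qquad a(t^2)=c_p(t).$$
These equations have exactly one formal solution, and it converges. This proves the proposition. If two surfaces are both normalized in this way, the same equations show that a formal unimodular equivalence between them is the identity. The corollary follows.
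\end{proof}

\section{The normalizing equation}

From now on $m$, $h$ and $\delta$ are fixed, and $p$ is given by \eqref{Mq}. In this section we compute the coefficients of the image of $M_q$ under \eqref{Ga}, and we write the conditions \eqref{nf} as a triangular system for $G$ and $a$.

\subsection{A residue formula}
We write $f_N$ or $[t^N]f$ for the coefficient of $t^N$ in a series $f$. Coefficients which depend on $\varphi$ are measured in the Banach algebra $C^1(S^1)$. By the implicit function theorem,
\begin{equation}\label{b}
b=-\tfrac12h(\varphi)t^m+O(t^{m+1}),\qquad\|b_N\|\leq C^N,
\end{equation}
with $C$ uniform for $q$ in a bounded set. Each $b_N$ is a polynomial in finitely many coefficients of $p$. All of this remains true for complex $q$.

We encode the transformation \eqref{Ga} by
$$u(t)=\log G'(t^2),\qquad v(t)=a(t^2)/t,\qquad\tilde v(t)=\bar a(t^2)/t,$$
where $\bar a$ has the conjugate coefficients, and we combine these into
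\begin{equation}\label{x}
x=u+\tfrac12\big(ve^{-i\varphi}+\tilde ve^{i\varphi}\big)=\sum_{N>m}x_Nt^N,\qquad x_N\in V_N.
\end{equation}
Here $V_N$ is the space of constants for even $N$, and the span of $e^{\pm i\varphi}$ for odd $N$. As indicated, we consider only transformations with $x=O(t^{m+1})$. They correspond one to one to the real series \eqref{x}. Define $\alpha$ and $\beta$ by
$$\alpha+i\beta=\log(1-ve^{-i\varphi-b}),\qquad\alpha-i\beta=\log(1-\tilde ve^{i\varphi-b}).$$
Let $w=\tilde p$ be the image of $M_q$. In polar coordinates $(\rho,\theta)$ we write $\tilde p=\sum_{|\nu|\leq n}\tilde p_{n,\nu}\rho^ne^{i\nu\theta}$. Thus $\tilde p_{j+k,j-k}$ is the coefficient of $z^j\bar z^k$.

\begin{lemma}\label{residue}
For $n\geq2$ one has
\begin{equation}\label{res}
\tilde p_{n,\nu}=\frac2n[t^{n-2}]\av{\Phi e^{-i\nu\varphi}},\qquad
\Phi=(1+\partial_\varphi\beta)e^{(n+1)u-n(b+\alpha)-i\nu\beta}.
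\end{equation}
If $x$ is fixed and $p$ varies in the direction $\dot p=r^{N+2}f(\varphi)$, with $f\in V_N$ real and $N>m$, then the derivative of $\tilde p_{n,\nu}$ is zero for $n<N+2$. For $n=N+2+d$ it equals
\begin{equation}\label{var}
[t^d]\av{\Psi fe^{-i\nu\varphi}},\qquad
\Psi=(1+t\partial_tb)e^{(n+1)u-(n+2)\alpha-i\nu\beta-d\cdot b}.
\end{equation}
\end{lemma}

\begin{proof}
Only finite jets are involved, so we may assume that $G$ and $a$ converge. The image of the point \eqref{param} is given by
$$\rho=te^{b-u+\alpha},\qquad\theta=\varphi+\beta,\qquad\tilde p=G(t^2).$$
These relations extend to small complex $t$. For small $\eta>0$, the image of the torus $\{|t|=\eta,\ \varphi\text{ real}\}$ is homotopic to $\{|\rho|=\eta,\ \theta\text{ real}\}$ in a region where $\rho\neq0$ and $\tilde p$ is holomorphic. Integrating over it and using Stokes' theorem, we get
$$4\pi^2i\,\tilde p_{n,\nu}=\int\tilde p\,\rho^{-n-1}e^{-i\nu\theta}d\rho\wedge d\theta
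=\frac1n\int\rho^{-n}e^{-i\nu\theta}d\tilde p\wedge d\theta.$$
Since $d\tilde p\wedge d\theta=2te^u(1+\partial_\varphi\beta)\,dt\wedge d\varphi$, this is \eqref{res}.

On $\C\times\R$ the map \eqref{Ga} has the real Jacobian $1/G'(w)$. Comparing the volumes swept out by the two moving graphs, we find along $M_q$ that
$$\dot{\tilde p}\,\rho\,d\rho\wedge d\theta=e^{-u}\dot p\,r\,dr\wedge d\varphi
=t^{N+3}e^{(N+4)b-u}f(1+t\partial_tb)\,dt\wedge d\varphi.$$
Multiplying by $\rho^{-n-2}e^{-i\nu\theta}$ and integrating over the same torus gives the second assertion.
\end{proof}

\subsection{The recursion}
For $N>m$ we define
$$E_N(x,q)=\frac12\sum_{|\nu|\leq1}\tilde p_{N+2,\nu}e^{i\nu\varphi}\in V_N,\qquad E=\sum_{N>m}E_Nt^N.$$
By \eqref{res}, $E_N$ is a polynomial in finitely many coefficients of $x$ and $q$, so it also makes sense for complex $x$ and $q$. By \eqref{b} and \eqref{res}, $\tilde p$ agrees with $p$ up to degree $m+2$. Hence $\tilde p$ has the form \eqref{nf} if and only if
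\begin{equation}\label{E}
E(x,q)=0.
\end{equation}

We need the expansion of \eqref{res} into monomials. Put
$$X=(X_1,\ldots,X_5)=(u,\,ve^{-i\varphi},\,\tilde ve^{i\varphi},\,b,\,\partial_\varphi b).$$
We call $X_{i,k}=[t^k]X_i$ a {\it factor of index} $k$. It is an {\it $x$-factor} if $i\leq3$, and then $k\geq m+1$. Otherwise it is a {\it $b$-factor}, and then $k\geq m$.

\begin{lemma}\label{terms}
Let $N>m$, $n=N+2$ and $|\nu|\leq n$. Then $\frac12\tilde p_{n,\nu}$ is the sum of the terms
\begin{equation}\label{term}
\kappa_{i_0\ldots i_l}\av{X_{i_0,n_0}\cdots X_{i_l,n_l}e^{-i\nu\varphi}},\qquad l\geq0,\quad n_0+\cdots+n_l=N,
\end{equation}
where the numbers $\kappa_{i_0\ldots i_l}$ depend on $n,\nu$ and satisfy
\begin{equation}\label{coef}
\sum_{i_0,\ldots,i_l}|\kappa_{i_0\ldots i_l}|\leq\frac{C^{l+1}N^l}{(l+1)!}
\end{equation}
with an absolute constant $C$. For fixed $\nu$, the product $n\kappa_{i_0\ldots i_l}$ is a polynomial in $n$ of degree at most $l+1$. Its coefficient of $n^{l+1}$ is unchanged when $\Phi$ is replaced by $e^{n(x-b)}$.
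\end{lemma}

\begin{proof}
We have $\partial_\varphi X_2=-iX_2$ and $\partial_\varphi X_3=iX_3$. So $\alpha$, $\beta$ and $\partial_\varphi\beta$ are fixed holomorphic functions of $X$ which vanish at $0$. Hence $|\Phi|\leq e^{Cn|X|}$ on a fixed polydisc $|X|\leq\eta$. Take for $\kappa_{i_0\ldots i_l}$ the symmetric Taylor coefficients of $\Phi/n$. Only $l+1\leq n$ can occur in \eqref{term}, and the Cauchy estimates on $|X|\leq\eta(l+1)/n$ give \eqref{coef}. The last assertions hold because $n$ enters $\Phi$ only through $e^{n(u-b-\alpha)}$, and $u-b-\alpha=x-b+O(|X|^2)$.
\end{proof}

Since $\av{(\partial_\varphi\beta-i\nu\beta)e^{-i\nu\varphi}}=0$, formula \eqref{res} gives
\begin{equation}\label{tri}
E_N=\lambda_Nx_N+(\text{terms in $q$ and }x_{m+1},\ldots,x_{N-1}),
\end{equation}
where $\lambda_N=(N+3)/(N+2)$ for even $N$ and $\lambda_N=1$ for odd $N$. Thus \eqref{E} has a unique formal solution $x(q)$. It is real for real $q$, and its coefficients are polynomials in finitely many coefficients of $q$. By the uniqueness in Gong's theorem, the corresponding $\tilde p$ is $P_q$.

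\section{Normalizing surfaces with Gevrey transformations}

Here we prove Theorem~\ref{main}. We first show that the normal form and $x(q)$ have the same Gevrey radius. We then compare \eqref{E} with a Toeplitz equation whose determinant is $\Delta$.

\subsection{Some estimates for Gevrey series}
For $\tau>0$ and a series $f$ with coefficients in a commutative Banach algebra, put
$$\mu_N=\frac{\tau^N}{(N!)^{1/m}},\qquad\|f\|_\tau=\sum_N\mu_N\|f_N\|,\qquad R(f)=\sup\{\tau;\ \|f\|_\tau<\infty\}.$$
For a normal form written in polar coordinates, this agrees with the earlier definition of $R$. We set $\vartheta=2^{-1/(4m)}<1$.

\begin{lemma}\label{multi}
There is a constant $C_0=C_0(m)$ such that, for integers $n_0\geq n_1\geq\cdots\geq n_l\geq m$ with sum $N$,
$$N^l\mu_N\leq C_0^l\,\mu_{n_0}\prod_{i=1}^l\vartheta^{2n_i}\mu_{n_i}.$$
\end{lemma}

\begin{proof}
Put $S_i=n_0+\cdots+n_i$. Then $\mu_N/\prod_{i=0}^l\mu_{n_i}=\prod_{i=1}^l\binom{S_i}{n_i}^{-1/m}$. For $S\geq2k$ and $k\geq m$ we have $\binom Sk\geq(S/k)^k\geq(S/k)^m2^{k-m}$. Hence
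$$\binom{S_i}{n_i}^{-1/m}\leq\frac{2n_i2^{-n_i/m}}{S_i}\leq\frac{C(m)\vartheta^{2n_i}}{S_i}.$$
Finally $S_i\geq(i+1)N/(l+1)$, so $\prod_{i=1}^l(N/S_i)\leq(l+1)^l/(l+1)!\leq e^l$.
\end{proof}

Fix $R_0\in(0,\infty]$, and let $\cG$ be the class of series with $R(f)\geq R_0$. Since $\mu_{j+k}\leq\mu_j\mu_k$, it is an algebra. It is also stable under differentiation, integration and division by $t$.

\begin{lemma}\label{closure}
Let $f,g\in\cG$ with $g=O(t^m)$, and let $F$ be a convergent power series. Then $F(g)$ and $f(te^g)$ belong to $\cG$. The inverse of $s=te^{g(t)}$ is $t=se^{\tilde g(s)}$, where $\tilde g\in\cG$ and $\tilde g=O(s^m)$.
\end{lemma}

\begin{proof}
Let $\tau<R_0$. Since $N\geq l$ in Lemma~\ref{multi}, we have $\|g^{l+1}\|_\tau\leq(C_0/l)^l\|g\|_\tau^{l+1}$ for $l\geq1$. So $F(g)\in\cG$. In particular $f(te^g)\in\cG$ when $f$ is a polynomial, and we may assume that $f=O(t^m)$. Expansion of the exponential and the Lagrange inversion formula give
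\begin{align*}
[t^N]f(te^g)&=\sum_{l\geq0}\sum_{k\leq N}\frac{k^l}{l!}f_k\,[t^{N-k}]g^l,\\
[s^N]\tilde g&=\frac1N[t^N]e^{-Ng}=\sum_{l\geq0}\frac{N^l}{(l+1)!}[t^N](-g)^{l+1}.
\end{align*}
By Lemma~\ref{multi}, the norms of these two series are at most $\|f\|_\tau e^{C_0\|g\|_\tau}$ and $\|g\|_\tau e^{C_0\|g\|_\tau}$.
\end{proof}

Lemmas~\ref{terms} and~\ref{multi} also give
\begin{equation}\label{bound}
\sum_{N>m}\mu_N\max_\nu|\tilde p_{N+2,\nu}|\leq C\exp\big(C(\|x\|_\tau+\|b\|_\tau)\big),
\end{equation}
where $C$ depends only on $m$. By \eqref{b}, $\|b\|_\tau$ is finite for every $\tau$, and bounded for bounded $q$.

\begin{prop}\label{same}
For $q\in\cQ$ one has $R(P_q)=R(x(q))$.
\end{prop}

\begin{proof}
Put $P=P_q$. By \eqref{bound}, $R(P)\geq R(x(q))$. For the converse we may assume that $R_0=R(P)$ is positive, and we apply Lemma~\ref{closure} repeatedly. First, $\sqrt P=\rho e^g$ with $g\in\cG$ and $g=O(\rho^m)$. Inverting this, we see that $b_P\in\cG$. By \eqref{Gc}, $c_P$ and $\Gamma_P(s)=se^{O(s^m)}$ belong to $\cG$. The series $c_p$ and $\Gamma_p(t)=te^{O(t^m)}$ converge. By \eqref{rule}, $s(t)=\Gamma_P^{-1}(\Gamma_p(t))=te^{O(t^m)}$ belongs to $\cG$. Hence so do
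$$u=\log\big(s(t)s'(t)/t\big),\qquad v=\big(c_p(t)-e^uc_P(s(t))\big)/t.\qedhere$$
\end{proof}

\subsection{A Toeplitz equation}
Let $\cX_\tau$ be the Banach space of series \eqref{x} with $\|x\|_\tau<\infty$. We use the same letter for its real and complex versions; dimensions of kernels and cokernels of real operators are the same in both. For $\tau'>\tau$, the inclusion $\cX_{\tau'}\subset\cX_\tau$ is compact and has dense range.

Put $\hat x(\sigma)=\sum x_N\sigma^N/(N!)^{1/m}$, and let $\Pi$ be the projection onto the Fourier modes $0,\pm1$. We define $L$ by
$$\widehat{Lx}=\Pi\big(e^{\sigma^mh/2}\,\hat x\big).$$
The function $\sigma^mh(\varphi)$ is invariant under $(\sigma,\varphi)\to(-\sigma,\varphi+\pi)$. Therefore $L$ is a bounded operator on each $\cX_\tau$. For the same reason, the entry $T_{jk}(\sigma)$ of the matrix in \eqref{Delta} has the parity of $j-k$, so that $\Delta$ is even. We put $\tau_0=0$ and $\chi_0=0$.

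\begin{lemma}\label{toeplitz}
The function $\Delta$ has infinitely many zeros. If $\tau_k<\tau<\tau_{k+1}$, $k\geq0$, then $L$ is injective on $\cX_\tau$, and its range is closed and of codimension $\chi_k$.
\end{lemma}

\begin{proof}
By Heine's identity for Toeplitz determinants, $\Delta(\sigma)=D(\sigma^m/2)$, where
$$D(\zeta)=\frac1{6(2\pi)^3}\int_{[0,2\pi]^3}e^{\zeta(h(\varphi_1)+h(\varphi_2)+h(\varphi_3))}\prod_{j<k}|e^{i\varphi_j}-e^{i\varphi_k}|^2\,d\varphi.$$
Thus $D$ is the Laplace transform of a compactly supported probability measure on $\R$. This measure is not a point mass, because $h$ is not constant. If $D$ had only finitely many zeros, Hadamard's theorem would give $D=e^{c\zeta}Q(\zeta)$ with a polynomial $Q$. Here $c$ is real, since $D$ is real on $\R$. As $D$ is bounded on the imaginary axis, $Q$ would be constant, a contradiction.

Let $k_0$ be the least even integer greater than $m$, and let $k_1=k_{-1}$ be the least odd one. Write $\hat x=\sum_{|j|\leq1}\sigma^{k_j}g_j(\sigma^2)e^{ij\varphi}$. This identifies $\cX_\tau$ with $W^3$, where $W$ is the algebra of Taylor series which converge absolutely on the closed disc of radius $\tau^2$. The operator $L$ becomes multiplication by the matrix $(\sigma^{k_{j'}-k_j}T_{jj'}(\sigma))$. This matrix is entire in $\sigma^2$, and its determinant is $\Delta$. As a function of $\sigma^2$, the determinant has $\chi_k$ zeros in the disc and none on the boundary. Near the closed disc, the Smith normal form reduces the matrix to a diagonal one by invertible holomorphic factors. Division by the zeros of the diagonal entries gives the result.
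\end{proof}

Next we write $E$ as a linear expression in its factors of largest index. In each term \eqref{term} which contains an $x$-factor, we mark the first of the $x$-factors of largest index. We regard the term as a linear function of the marked factor, with the other factors as coefficients. This gives
\begin{equation}\label{para}
E(x,q)=E(0,q)+A(x,q)x,
\end{equation}
where $A=A(x,q)$ is a lower triangular matrix with blocks $A_{N+d,N}\colon V_N\to V_{N+d}$. By \eqref{tri} its diagonal blocks are the $\lambda_N$, so $A$ is injective. By \eqref{bound}, $E(0,q)$ lies in every $\cX_\tau$.

For a lower triangular matrix $B$ of this kind, put
$$B^\circ_{d,N}=\frac{\mu_{N+d}}{\mu_N}B_{N+d,N},\qquad\gamma_N(B)=\sum_{d\geq0}\|B^\circ_{d,N}\|.$$
Then $\|Bx\|_\tau\leq\sum\gamma_N(B)\mu_N\|x_N\|$. If the $\gamma_N(B)$ are finite and tend to $0$, then $B$ is compact on $\cX_\tau$. Note that $L^\circ_{d,N}$ does not depend on $N$, apart from its domain. It is the map $f\to\tau^d\Pi((h/2)^lf)/l!$ if $d=lm$, and zero if $m$ does not divide $d$.

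The point of the next estimate is that $x$ is measured only at the smaller radius $\vartheta\tau$.

\begin{prop}\label{compact}
Given $\tau,K>0$, there is a sequence $\epsilon_N\to0$ such that
$$\gamma_N(A(x,q)-L)\leq\epsilon_N\quad\text{whenever}\quad\|q\|\leq K,\ \|x\|_{\vartheta\tau}\leq K.$$
\end{prop}

\begin{proof}
The constants below depend only on $m,h,\delta,\tau$ and $K$. Consider a term of $A_{N+d,N}$ with $l$ unmarked factors, of indices $n_1,\ldots,n_l$. Apply Lemma~\ref{multi} to $N,n_1,\ldots,n_l$, put in decreasing order. We can give the first place to the marked factor or to a $b$-factor. Then each unmarked $x$-factor of index $k$ contributes at most $C\vartheta^{2k}\mu_k\|x_k\|\leq CK\vartheta^k$. By \eqref{b}, each $b$-factor of index $k$ contributes at most $\mu_k\|b_k\|\leq C\vartheta^k$. There are $l+1$ possible positions for the mark. So \eqref{coef} gives
\begin{equation}\label{dom}
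\|A^\circ_{d,N}\|\leq[\sigma^d]\,C\exp\Big(C\sum_{k\geq m}\vartheta^k\sigma^k\Big).
\end{equation}
The right side is independent of $N$ and summable in $d$.

Now fix $d$ and let $N\to\infty$. We have $\mu_{N+d}/\mu_N=\tau^dN^{-d/m}(1+O(1/N))$. A term with $l$ unmarked factors is $O(N^l)$, and $l\leq d/m$. Equality holds only when all unmarked factors have index $m$, in which case they are $b$-factors. By the last part of Lemma~\ref{terms}, the leading part of these terms is that of $\Pi(x_N(-nb_m)^l)/l!$, with $n=N+d+2$. Since $b_m=-h/2$, we get $\|A^\circ_{d,N}-L^\circ_{d,N}\|\to0$. The convergence is uniform, because the coefficients of $x$ and $b$ of index at most $d$ are bounded. The proposition follows from \eqref{dom} by dominated convergence.
\end{proof}

\begin{prop}\label{analytic}
For every $\tau>0$, the map $E\colon\cX_\tau\times\cQ\to\cX_\tau$ is real analytic. At each point, $D_xE$ is injective, $D_xE-L$ is compact, and $D_qE$ has dense range.
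\end{prop}

\begin{proof}
The partial sums of $E$ are continuous polynomials in complex $x,q$. By \eqref{bound} they converge pointwise and are uniformly bounded on bounded sets. Hence their limit is holomorphic.

The matrix $B=D_xE$ is injective by \eqref{tri}. By \eqref{coef} and Lemma~\ref{multi},
\begin{equation}\label{dom2}
\|B^\circ_{d,N}\|\leq[\sigma^d]\,C\exp\Big(C\sum_{k\geq m}\mu_k\big(\|x_k\|+k\|b_k\|\big)\sigma^k\Big),
\end{equation}
and the right side is summable in $d$. For $N>d$, a factor of index $N$ in a term of $E_{N+d}$ has larger index than all the others. So $B_{N+d,N}=A_{N+d,N}$. Dominated convergence again gives $\gamma_N(B-L)\to0$.

Let $S$ be the triangular matrix which sends $ft^N$, for $f\in V_N$, to $2D_qE(r^{N+2}f)$. Its blocks are given by \eqref{var}, and its diagonal is the identity. As in Lemma~\ref{terms}, $\Psi$ is a holomorphic function of $X_1,\ldots,X_4$ and $t\partial_tb$, and its Taylor coefficients of degree $l\leq d$ have absolute sum at most $(Cn)^l/l!$. By Lemma~\ref{multi}, $S^\circ_{d,N}$ therefore satisfies an estimate of the form \eqref{dom2}.

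Fix $d\geq1$. In $\Psi$, the number $n$ multiplies only $u$ and $\alpha$, and both are $O(t^{m+1})$. Thus $S_{N+d,N}=O(N^{d/(m+1)})$, and $S^\circ_{d,N}\to0$ as $N\to\infty$. It follows that $S$ is a compact perturbation of the identity. Being injective, it is invertible on $\cX_\tau$. So the images under $S$ of the polynomials are dense, and they lie in the range of $D_qE$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By section 2 it suffices to consider the surfaces $M_q$. By Proposition~\ref{same} we may replace $R(P_q)$ by $R(x(q))$. We begin at a small radius.

\begin{lemma}\label{small}
For each $K>0$ there is $\eta>0$ such that $\|x(q)\|_\eta\leq1$ for $\|q\|\leq K$.
\end{lemma}

\begin{proof}
Formula \eqref{res} and the estimate \eqref{bound} remain valid when $h$ varies and is allowed to vanish. So $E$ is analytic in $(x,h,q)$, with values in $\cX_1$. At $(0,0,0)$ it vanishes, and $D_xE$ is the invertible diagonal operator $(\lambda_N)$. By the implicit function theorem, the formal solution satisfies $\|x\|_1\leq1$ when $h$ and $q$ are small. Now replace $p$ by $\eta^{-2}p(\eta z,\eta\bar z)$. This makes $h$ and $q$ of size $O(\eta)$, and it replaces the solution $x(t)$ by $x(\eta t)$.
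\end{proof}

To prove (a), suppose that $x=x(q)\in\cX_\tau$ and
$$\tau_k<\tau<\tau'<\tau_{k+1},\qquad\vartheta\tau'\leq\tau,\qquad k\geq0.$$
By Proposition~\ref{compact} and Lemma~\ref{toeplitz}, $A=A(x,q)$ is an injective Fredholm operator of index $-\chi_k$ on both $\cX_\tau$ and $\cX_{\tau'}$. The natural map
$$\cX_{\tau'}/A\cX_{\tau'}\to\cX_\tau/A\cX_\tau$$
is onto, since $\cX_{\tau'}$ is dense in $\cX_\tau$. Both spaces have dimension $\chi_k$, so it is injective. By \eqref{para}, $Ax=-E(0,q)$ lies in $\cX_{\tau'}\cap A\cX_\tau$. Therefore $Ax=Ax'$ for some $x'\in\cX_{\tau'}$, and $x=x'$.

This shows that $R(x(q))$ cannot lie in an interval $(\tau_k,\tau_{k+1})$. It is positive by Lemma~\ref{small}, and (a) is proved.

For (b), fix $k\geq1$ and $\tau\in(\tau_k,\tau_{k+1})$. By (a),
$$Z_k=\{q\in\cQ;\ x(q)\in\cX_\tau\}.$$
Since $M_0$ is in normal form, $x(0)=0$ and $0\in Z_k$. We need an a priori estimate.

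\begin{lemma}\label{apriori}
The set $Z_k$ is closed, and $q\to x(q)$ is continuous from $Z_k$ to $\cX_\tau$.
\end{lemma}

\begin{proof}
Fix $K>0$ and $\tau''\in(\tau,\tau_{k+1})$. We claim that $\|x(q)\|_{\tau''}$ is bounded for $q\in Z_k$ with $\|q\|\leq K$.

Let $\tau'\leq\tau''$ be different from all $\tau_j$, and suppose that $\|x(q)\|_{\vartheta\tau'}$ is bounded for these $q$. We work at the radius $\tau'$. By Lemma~\ref{toeplitz}, $\|y\|_{\tau'}\leq C_1\|Ly\|_{\tau'}$ for $y\in\cX_{\tau'}$. Since $x=x(q)$ belongs to $\cX_{\tau'}$, \eqref{para} and Proposition~\ref{compact} give
$$\|x\|_{\tau'}\leq C_1\|E(0,q)\|_{\tau'}+C_1\sum_N\epsilon_N\mu_N\|x_N\|.$$
Choose $N_0$ with $C_1\epsilon_N\leq1/2$ for $N>N_0$. The terms with $N>N_0$ are absorbed by the left side. The remaining ones are bounded in terms of $\|x\|_{\vartheta\tau'}$. Hence $\|x(q)\|_{\tau'}$ is bounded. Starting from Lemma~\ref{small}, we reach $\tau''$ in finitely many such steps. This proves the claim.

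Now let $q_j\in Z_k$ tend to $q$. By the claim, the sequence $x(q_j)$ is relatively compact in $\cX_\tau$. Each of its coefficients converges to the corresponding coefficient of $x(q)$. Thus $x(q)\in\cX_\tau$, and $x(q_j)\to x(q)$ in $\cX_\tau$.
\end{proof}

Let $q_0\in Z_k$ and $x_0=x(q_0)$. By Proposition~\ref{analytic} and Lemma~\ref{toeplitz}, $D_xE(x_0,q_0)$ is injective, and its range is closed and of codimension $\chi_k$. Let $\varpi$ be a projection of rank $\chi_k$ whose kernel is this range. Near $(x_0,q_0)$, the equation $(I-\varpi)E(x,q)=0$ is solved by an analytic map $x=\xi(q)$. Put
$$H(q)=\varpi E(\xi(q),q).$$
If $H(q)=0$, then $\xi(q)$ is the formal solution of \eqref{E}, so $q\in Z_k$. Conversely, let $q\in Z_k$ be close to $q_0$. By Lemma~\ref{apriori}, $x(q)$ is close to $x_0$. Hence
\begin{equation}\label{xi}
x(q)=\xi(q)\quad\text{and}\quad H(q)=0.
\end{equation}
Thus $Z_k=\{H=0\}$ near $q_0$. Finally, $DH(q_0)=\varpi D_qE(x_0,q_0)$ is onto, because $D_qE$ has dense range. So $Z_k$ is an analytic submanifold of codimension $\chi_k$. Since $\chi_1\geq1$ and $\chi_k\to\infty$, the last assertions of Theorem~\ref{main} follow. \qed

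\section{The divergence for quartic surfaces}

We now take $m=1$ and $h=2\cos3\varphi$, so that \eqref{quartic} is $M_q$ with $q=\epsilon r^4$. We first show that the derivative of $x(\epsilon r^4)$ at $\epsilon=0$ does not lie in $\cX_3$. Theorem~\ref{main} then transfers this to the nonlinear problem.

\subsection{The linearized recursion}
A dot denotes the derivative in $\epsilon$ at $0$, taken coefficient by coefficient.

\begin{lemma}\label{linear}
For $x=x(\epsilon r^4)$ one has $\|\dot x\|_3=\infty$.
\end{lemma}

\begin{proof}
Put $p_0=r^2+2r^3\cos3\varphi$. At $\epsilon=0$ the normalizing transformation is the identity. Differentiating the relation between $p$ and its image $P$ under \eqref{Ga}, we get
$$\dot P=r^4+(1+r\partial_r)\dot G(p_0)+2\operatorname{Re}\big(\dot a(p_0)\,\partial_zp_0\big).$$
The last term contains no frequency divisible by $3$, so its mean value is zero. Since $\av{\dot P}=0$, it follows that $\av{\dot G(p_0)}=-r^4/5$. Write $-5\dot G(w)=\sum_{k\geq2}(-1)^kg_kw^k$. We have
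$$\av{p_0^k}=\sum_{0\leq j\leq k/2}\frac{k!}{(k-2j)!\,(j!)^2}\,r^{2k+2j}.$$
Hence $g_2=1$, and for $n\geq3$
$$g_n=U_1-U_2+U_3-\cdots,\qquad U_j=\frac{(n-j)!}{(n-3j)!\,(j!)^2}\,g_{n-j},\quad1\leq j\leq n/3.$$

We claim that
\begin{equation}\label{ind}
g_n\geq\tfrac12(n-1)(n-2)g_{n-1}>0,\qquad n\geq3.
\end{equation}
This holds for $n=3$, since $g_3=2$. Assume it for all smaller indices. Then the $U_j$ are positive, and for $j\geq1$, $3(j+1)\leq n$,
$$\frac{U_{j+1}}{U_j}\leq\frac2{(j+1)^2}\cdot\frac{(n-3j)(n-3j-1)(n-3j-2)}{(n-j)(n-j-1)(n-j-2)}\leq\frac12.$$
The alternating sum is therefore at least $U_1/2$, which is \eqref{ind}.

From \eqref{ind} we obtain $ng_n\geq2^{2-n}((n-1)!)^2$. Now $\av{\dot x}=\dot G'(t^2)$ and $(2n-2)!\leq4^{n-1}((n-1)!)^2$. Thus
$$\|\dot x\|_3\geq\sum_{n\geq2}\frac{ng_n}5\cdot\frac{3^{2n-2}}{(2n-2)!}\geq\frac25\sum_{n\geq2}\Big(\frac98\Big)^{n-1}=\infty.\qedhere$$
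\end{proof}

\subsection{Proof of Theorem~\ref{example}}
All frequencies of $e^{\sigma\cos3\varphi}$ are divisible by $3$. So the matrix in \eqref{Delta} is diagonal, and $\Delta(\sigma)=J_0(i\sigma)^3$. The zeros of $J_0$ are real, and we get
$$\tau_1=j_{0,1}=2.4048\ldots<3<\tau_2=5.5200\ldots.$$
Let $\Sigma=\{\epsilon\in\R;\ \epsilon r^4\in Z_1\}$. By Theorem~\ref{main}, $\Sigma$ is a closed real analytic subset of $\R$. So it is either discrete or all of $\R$.

In the second case, \eqref{xi} with $q_0=0$ and $\tau=3$ shows that $\epsilon\to x(\epsilon r^4)$ is an analytic curve in $\cX_3$ near $\epsilon=0$. Then $\dot x\in\cX_3$, contrary to Lemma~\ref{linear}. Hence $\Sigma$ is discrete. For $\epsilon\notin\Sigma$, part (a) of Theorem~\ref{main} gives $R(P)=\tau_1=j_{0,1}$. \qed

\end{document}
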